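\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ob}{\overline{\beta}}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Quasi-K\"{a}hler groups and alternating $3$-forms]%
{Quasi-K\"{a}hler groups, alternating $3$-forms, and formality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dimca, Papadima, and Suciu determined which Malcev completions are shared
by a quasi-K\"{a}hler group and the $1$-formal fundamental group of a
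closed, orientable $3$-manifold. In this note, we prove their theorem
directly from Hodge theory in degrees one and two, without cohomology
jumping loci, Alexander polynomials, or maps onto curves. We establish
three properties of the cup product on a quasi-K\"{a}hler manifold, and
classify by linear algebra the alternating $3$-forms that have them.
Formality enters through one triple Massey product.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{Quasi-K\"{a}hler groups and $3$-manifold groups}

Goldman, Donaldson, and Reznikov asked which K\"{a}hler groups are
fundamental groups of closed $3$-manifolds. Dimca and Suciu \cite{DS}
showed that all such groups are finite, and Kotschick \cite{Ko} later found a
short proof.

Infinite groups appear once we allow {\em quasi-K\"{a}hler}\/ manifolds,
that is, complements of normal crossing divisors in compact, connected
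K\"{a}hler manifolds. Their fundamental groups are the
{\em quasi-K\"{a}hler groups}. Among them are the free groups, and the
groups $\Z\times\pi_1(\Sigma_g)$, where $\Sigma_g$ is a compact Riemann
surface of genus $g$.

\subsection{Classification up to Malcev completion}

Write $\m(G)$ for the rational Malcev Lie algebra of a finitely generated
group $G$. The group is {\em $1$-formal}\/ when $\m(G)$ is the degree
completion of a quadratic Lie algebra. All our $3$-manifolds are connected.
The purpose of this note is to give a simpler proof of the main result
of \cite{DPS11}, Theorem 1.1 in that paper.

\begin{theorem}[Dimca--Papadima--Suciu]
\label{thm:main}
For a closed, orientable $3$-manifold $M$ whose fundamental group $G$ is
$1$-formal, the following conditions are equivalent.
\begin{enumerate}
\item \label{m1}
$\m(G)\cong\m(\pi_1(X))$, for some quasi-K\"{a}hler manifold $X$.
\item \label{m2}
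$\m(G)\cong\m(\pi_1(N))$, where $N$ is $S^3$, $\#^n S^1\times S^2$, or
$S^1\times\Sigma_g$ with $g\ge 1$.
\end{enumerate}
\end{theorem}

We deduce it from a statement about cup products, in which $M$ need not
satisfy any formality condition. For a space $X$, let $K_X$ be the kernel of
the cup-product map $\bigwedge^2H^1(X,\Q)\to H^2(X,\Q)$.

\begin{theorem}
\label{thm:cup}
Let $X$ be a quasi-K\"{a}hler manifold on which every defined triple Massey
product of classes in $H^1(X,\C)$ contains $0$. Let $M$ be a closed,
orientable $3$-manifold, and suppose some isomorphism
$H^1(X,\Q)\cong H^1(M,\Q)$ takes $K_X$ onto $K_M$. Then the ring
$H^*(M,\Q)$ is isomorphic to the rational cohomology ring of $S^3$,
$\#^n S^1\times S^2$, or $S^1\times\Sigma_g$ with $g\ge 1$.
\end{theorem}

The hypothesis on Massey products cannot be dropped; see Example
\ref{ex:sharp}.

\subsection{Earlier proofs}

The argument in \cite{DPS11} compares the resonance varieties of $X$ and
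$M$. The comparison is short, but it rests on Arapura's description of
characteristic varieties by maps onto curves \cite{Ar}, on the tangent cone
theorem and the isotropicity results of \cite{DPS09}, on the way components
of characteristic varieties intersect \cite{DPS08}, and on McMullen's theorem
about Alexander ideals \cite{McM}. Suciu \cite{Su} has since described the
resonance varieties of $M$ by Pfaffians. This can replace the Alexander
polynomial, but it does not affect what is needed about $X$.

Following work of Friedl and Suciu \cite{FS}, Biswas and Mj \cite{BM}
classified the quasi-projective $3$-manifold groups, using geometrization,
results of Agol and Wise, and Bauer's theorem on pencils \cite{Ba}. They
record a version of Theorem \ref{thm:main} for formal $M$ as a consequence
\cite[Theorem 3.8]{BM}. Their classification applies when $G$ itself is
quasi-projective, whereas condition \eqref{m1} constrains only $\m(G)$.

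\subsection{The present approach}

None of these results is used here. We quote only the standard facts on
$1$-formality and on mixed Hodge structures stated in \S\ref{sect:formal} and
\S\ref{subsec:deligne}. Hodge theory splits $H^1(X,\C)$ into three summands,
and restricts which products can vanish. On the other hand, Poincar\'{e}
duality on $M$ says that a subspace $U\subseteq H^1$ has a non-zero
annihilator as soon as $U\cup H^1$ fails to span $H^2(M,\C)$. Applied to the
Hodge summands, this observation forces so many products to vanish that only
the listed rings survive.

Several ingredients are classical. Property (P2) below is the first step in
the Castelnuovo--de Franchis theorem; for logarithmic forms, see Bauer
\cite{Ba} and Dimca \cite[Proposition 4.5]{Di}. For compact $X$, property
(P3) and the integral that proves it occur in the proof of Catanese's
isotropic subspace theorem \cite{Ca}. For $1$-formal $\pi_1(X)$, it could
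also be extracted from \cite{Ar, DPS09}. Lemma \ref{lem:det} is the
square-matrix case of Hopf's lemma on bilinear maps without zero divisors,
and the Grassmannian count in \S\ref{sect:forms} is the one behind the
Castelnuovo--de Franchis inequality. What we add is the direct proof of (P3)
for open manifolds, and the classification in Proposition \ref{prop:forms}.

\subsection{Organization of the paper}

Section \ref{sect:formal} recalls what we need about $1$-formality.
In Section \ref{sect:hodge} we prove the three properties of the cup product,
and in Section \ref{sect:forms} we carry out the linear algebra.
The two theorems follow in Section \ref{sect:qk3}.

\section{Malcev completion and Massey products}
\label{sect:formal}

We use two standard consequences of $1$-formality, for which we refer to
\cite{Su77} and \cite[Chapter 3]{ABCKT}. Let $X$ be a connected manifold with
finitely generated fundamental group.

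\subsection{Holonomy Lie algebras}
\label{subsec:holo}

The holonomy Lie algebra $\h(X)$ is generated by $H_1(X,\Q)$, subject to the
quadratic relations $K_X^{\perp}\subseteq\bigwedge^2H_1(X,\Q)$. If $\pi_1(X)$
is $1$-formal, then $\m(\pi_1(X))$ is the degree completion of $\h(X)$, and
$\h(X)$ is its associated graded Lie algebra. Thus, two $1$-formal groups
$\pi_1(X)$ and $\pi_1(X')$ have isomorphic Malcev completions if and only if
some isomorphism $H^1(X,\Q)\cong H^1(X',\Q)$ takes $K_X$ onto $K_{X'}$.

\subsection{Triple Massey products}
\label{subsec:massey}

Let $x,y,z$ be closed $1$-forms such that $x\wedge y$ and $y\wedge z$ are
exact. The Massey product $\langle x,y,z\rangle\subseteq H^2(X,\C)$ consists
of the classes of the forms $x\wedge\eta+\xi\wedge z$, where $d\xi=x\wedge y$
and $d\eta=y\wedge z$.

If $\pi_1(X)$ is $1$-formal, every such product contains $0$. Indeed, the
$1$-minimal model of $X$ then maps both to the de Rham algebra and to
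$(H^*(X,\C),0)$, by morphisms that are bijective on $H^1$ and injective on
$H^2$. Such morphisms preserve and reflect the vanishing of these products.

\section{Cup products on quasi-K\"{a}hler manifolds}
\label{sect:hodge}

\subsection{The Deligne splitting}
\label{subsec:deligne}

Let $X=Y\setminus D$, where $Y$ is a compact, connected K\"{a}hler manifold
of complex dimension $m$, and $D$ is a normal crossing divisor. After blowing
up inside $D$, we may assume that the irreducible components $D_i$ of $D$ are
smooth. We need the following facts from Deligne's theory
\cite[\S3.2]{De}; see also \cite[Chapters 3 and 4]{PS}, and \cite{Fu} for the
K\"{a}hler setting.

\begin{itemize}
\item Global holomorphic $p$-forms with logarithmic poles along $D$ are closed,
and the map $H^0(Y,\Omega^p_Y(\log D))\to H^p(X,\C)$ is injective.
\item The mixed Hodge structure splits $H^k(X,\C)$ as
$\bigoplus_{p,q} I^{p,q}$, and bidegrees add under cup product.
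\item In degree one, this splitting reads
\begin{equation}
\label{eq:split}
H:=H^1(X,\C)=A\oplus\oA\oplus B,
\end{equation}
with summands of bidegrees $(1,0)$, $(0,1)$, and $(1,1)$. Here
$A=H^0(Y,\Omega^1_Y)$ and $\overline{B}=B$, while $F:=A\oplus B$ is the space
of logarithmic $1$-forms.
\end{itemize}
In particular, the subspace $A\oplus\oA=H^1(Y,\C)$ is defined over $\Q$.

\subsection{Isotropicity properties}

Write $xy$ for the cup product, and $UV$ for the span of the products of
elements of two subspaces $U,V\subseteq H$. We call $U$ {\em isotropic}\/ if
$UU=0$.

\begin{prop}
\label{prop:hodge}
If $X$ is as in Theorem \ref{thm:cup}, then the following hold.
\begin{enumerate}
\item[(P1)] The sum $AA+A\oA+\oA\,\oA+AB+\oA B+BB$ is direct.
\item[(P2)] If $x,y,z\in F$, $x\ne 0$, and $xy=xz=0$, then $yz=0$.
\item[(P3)] If $\alpha,\beta\in A$ and $\alpha\ob=0$, then $\alpha\beta=0$.
\end{enumerate}
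\end{prop}

\begin{proof}
(P1) The six spaces have distinct bidegrees.

(P2) The logarithmic forms $x\wedge y$ and $x\wedge z$ have trivial class, so
they vanish. On the dense open subset of $X$ where $x\ne0$, both $y$ and $z$
are therefore pointwise multiples of $x$. Hence $y\wedge z=0$.

(P3) We may assume $m\ge 2$. Since $\langle\alpha,\alpha,\ob\rangle$ contains
$0$, there are smooth $1$-forms $\xi$ and $\eta$ on $X$ such that $d\xi=0$,
$d\eta=\alpha\wedge\ob$, and $\alpha\wedge\eta+\xi\wedge\ob$ is exact.

Compute $H^*(Y,X)$, with complex coefficients, from pairs $(\omega,\theta)$ of
forms on $Y$ and on $X$, with
$d(\omega,\theta)=(d\omega,\omega|_X-d\theta)$. The pairs
$(\alpha\wedge\ob,\eta)$ and $(0,\xi)$ define classes $u,v\in H^2(Y,X)$, and
\begin{equation}
\label{eq:rel}
v\cup\ob-u\cup\alpha=[(0,\,\xi\wedge\ob+\alpha\wedge\eta)]=0
\quad\text{in $H^3(Y,X)$}.
\end{equation}

The Thom classes $\tau_i$ of the components $D_i$ form a basis of $H^2(Y,X)$.
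Write $u=\sum u_i\tau_i$ and $v=\sum v_i\tau_i$. Let $S$ be the singular locus
of $D$. Restrict \eqref{eq:rel} to the pair $(Y\setminus S,X)$, and apply the
Thom isomorphism
$H^3(Y\setminus S,X)\cong\bigoplus_i H^1(D_i\setminus S)$. As $H^1(D_i)$
injects into $H^1(D_i\setminus S)$, we obtain
\[
u_i\,\alpha|_{D_i}=v_i\,\ob|_{D_i}\quad\text{in $H^1(D_i,\C)$}.
\]
The two sides have types $(1,0)$ and $(0,1)$ on a compact K\"{a}hler manifold,
so both vanish. Thus $\alpha$, and with it $\oa$, restricts to zero on every
$D_i$ with $u_i\ne0$.

Mapping $u$ to $H^2(Y,\C)$ gives $[\alpha\wedge\ob]=\sum u_i[D_i]$. For a
K\"{a}hler form $\kappa$ on $Y$, it follows that
\[
\int_Y\alpha\wedge\ob\wedge\oa\wedge\beta\wedge\kappa^{m-2}
=\sum_i u_i\int_{D_i}\oa\wedge\beta\wedge\kappa^{m-2}=0.
\]
The left side is a non-zero multiple of the squared $L^2$-norm of the
$(2,0)$-form $\alpha\wedge\beta$. Hence $\alpha\wedge\beta=0$.
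\end{proof}

\section{Alternating $3$-forms}
\label{sect:forms}

\subsection{Annihilators}

Let $H$ be the complexification of a finite-dimensional real vector space, and
let $\mu$ be a real alternating $3$-form on $H$. In this section, the product
of $x,y\in H$ is
\begin{equation}
\label{eq:product}
xy=\mu(x,y,\cdot)\in H^*.
\end{equation}
For an element or a subspace $U$ of $H$, put $\Ann(U)=\{z\in H\mid Uz=0\}$.
Since $\mu$ is alternating,
\begin{equation}
\label{eq:ann}
\Ann(U)=(UH)^{\perp}.
\end{equation}

\begin{lemma}
\label{lem:det}
Let $W$ be a proper subspace of $H$ such that $\Ann(x)=W$ for all non-zero
$x\in W$. Then $\dim W\le 1$.
\end{lemma}

\begin{proof}
Each $x\in W$ induces a bilinear form $\mu(x,\cdot,\cdot)$ on $H/W$, which is
non-degenerate for $x\ne0$. Its determinant is a homogeneous polynomial of
positive degree on $W$, vanishing only at $0$. Over $\C$, this forces
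$\dim W\le1$.
\end{proof}

\subsection{The classification}

Now fix a decomposition $H=A\oplus\oA\oplus B$ with $\overline{B}=B$, and set
$F=A\oplus B$.

\begin{prop}
\label{prop:forms}
Suppose $\mu\ne0$, and the product \eqref{eq:product} satisfies
{\rm (P1)--(P3)}. Then one of the following holds.
\begin{enumerate}
\item \label{f1} $\dim H=3$.
\item \label{f2} $B=\C b$ is a line, $\mu$ vanishes on $A\oplus\oA$, and
$\mu(b,\cdot,\cdot)$ is a symplectic form on $A\oplus\oA$.
\end{enumerate}
\end{prop}

\begin{proof}
By trilinearity, $\mu$ vanishes on the sum of any two isotropic subspaces.
As $H=F+\oF$ and $\mu\neq 0$, we have $FF\ne0$. In view of (P2),
\begin{equation}
\label{eq:nonzero}
xF\ne0\quad\text{for all non-zero $x\in F$}.
\end{equation}
Furthermore, (P1) shows that the annihilator of any element or subspace of
$A$, $\oA$, or $B$ is {\em graded}: it is the sum of its intersections with
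$A$, $\oA$, and $B$. We distinguish two cases.

\subsubsection*{Case 1: $BB=0$}
The space $\oF\,\oF=\oA\,\oA+\oA B$ is non-zero, and it meets $AH$ trivially,
by (P1). So $AH\ne H^*$, and \eqref{eq:ann} gives $\Ann(A)\ne0$. Being graded,
$\Ann(A)$ contains a non-zero element of $F$ or of $\oA$. If it contains
$\ob\in\oA$, then it also contains $\beta$, by (P3). Either way, a non-zero
element of $F$ annihilates $A$, and (P2) yields $AA=0$. Thus $FF=AB$, and both
$A$ and $B$ are non-zero.

Let $0\ne b\in B$. If $\alpha b=0$ for some non-zero $\alpha\in A$, then
$bA=0$ by (P2), since $\alpha A=0$. This gives $bF=0$, contrary to
\eqref{eq:nonzero}. The same applies to $\overline{b}$, so $b$ annihilates no
non-zero element of $\oA$, either. As $\Ann(b)$ is graded, $\Ann(b)=B$.

Lemma \ref{lem:det} now shows that $B=\C b$. The form $\mu(b,\cdot,\cdot)$ has
kernel $B$, so it is symplectic on $A\oplus\oA$. Finally, $\mu$ vanishes on
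$A\oplus\oA$, because $A$ and $\oA$ are isotropic. This is
alternative \eqref{f2}.

\subsubsection*{Case 2: $BB\ne0$}
By (P2), no non-zero element of $F$ annihilates $B$. Since $\Ann(B)$ is graded
and stable under conjugation, it is zero. Hence $BH=H^*$, and (P1) forces
$A\oplus\oA$ to be isotropic.

We claim that $A=0$. Suppose $0\ne\alpha\in A$. The spaces
$\alpha H\subseteq AB$ and $\oa H\subseteq\oA B$ meet trivially, so
\eqref{eq:ann} gives $H=\Ann(\alpha)+\Ann(\oa)$. Both annihilators contain
$A\oplus\oA$. Therefore,
\[
H=\Ann(\alpha)+L,\quad\text{where $L=\Ann(\oa)\cap B$}.
\]
Now $\overline{L}\subseteq F$ is annihilated by $\alpha$, so it is isotropic by
(P2), and so is $L$. It follows that $\mu(\alpha,H,H)=\mu(\alpha,L,L)=0$. This
contradicts \eqref{eq:nonzero}, and proves the claim.

Thus $H=F$. Set $n=\dim H$, and suppose $n\ge4$. The kernel of the product
$\bigwedge^2H\to H^*$ has codimension at most $n$, while the Grassmannian of
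$2$-planes in $H$ is a subvariety of $\mathbb{P}(\bigwedge^2H)$ of dimension
$2n-4\ge n$. So the kernel contains a non-zero element $x\wedge y$. The
subspace $W=\Ann(x)$ has dimension at least $2$, and it is proper by
\eqref{eq:nonzero}. By (P2), we have $\Ann(w)=W$ for all non-zero $w\in W$,
contradicting Lemma \ref{lem:det}. Hence $n\le 3$, and $n=3$ since $\mu\ne0$.
\end{proof}

\section{Quasi-K\"{a}hler $3$-manifold groups}
\label{sect:qk3}

\subsection{Proof of Theorem \ref{thm:cup}}

Orient $M$, and use the given isomorphism to regard
$\mu(x,y,z)=\langle x\cup y\cup z,[M]\rangle$ as a rational $3$-form on
$H=H^1(X,\C)$. By Poincar\'{e} duality, this form determines the ring
$H^*(M,\Q)$, and the product \eqref{eq:product} has kernel
$K_M\otimes\C=K_X\otimes\C$. So it obeys the same linear relations as the cup
product of $X$. By Proposition \ref{prop:hodge}, it satisfies (P1)--(P3) with
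respect to the splitting \eqref{eq:split}.

If $\mu=0$, then $\mu$ is the form of $S^3$ or of $\#^nS^1\times S^2$.
Otherwise, Proposition \ref{prop:forms} applies. In case \eqref{f1}, $\mu$ is a
volume form on $\Q^3$, and so it is the form of $S^1\times\Sigma_1$.

In case \eqref{f2}, recall that the hyperplane $E=A\oplus\oA$ is defined over
$\Q$, and choose a rational class $t\notin E$. Since $\mu$ vanishes on $E$, the
restriction of $\mu(t,\cdot,\cdot)$ to $E$ is a non-zero multiple of that of
$\mu(b,\cdot,\cdot)$. Pick a rational symplectic basis
$x_1,y_1,\dots,x_g,y_g$ of $E$ for this restriction. In the basis dual to
$\{t,x_i,y_i\}$, we have
\[
\mu=t^*\wedge(x_1^*\wedge y_1^*+\dots+x_g^*\wedge y_g^*),
\]
which is the form of $S^1\times\Sigma_g$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

For \eqref{m2}$\Rightarrow$\eqref{m1}, take $X$ to be $\C$, the complement of
$n$ points in $\C$, or $\C^*\times\Sigma_g$.

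Conversely, assume \eqref{m1}. Since $1$-formality is a property of the Malcev
completion, $\pi_1(X)$ is $1$-formal. By \S\ref{subsec:holo} and
\S\ref{subsec:massey}, the hypotheses of Theorem \ref{thm:cup} hold. Hence
$H^*(M,\Q)\cong H^*(N,\Q)$, for some $N$ listed in \eqref{m2}. The group
$\pi_1(N)$ is $1$-formal, being the fundamental group of a formal space:
a point, a wedge of circles, or $S^1\times\Sigma_g$. A second application of
\S\ref{subsec:holo} gives $\m(G)\cong\m(\pi_1(N))$. \qed

\subsection{The role of formality}

Massey products were used only for (P3), and (P3) was used only once, in
Case~1. The next example shows that this step cannot be avoided.

\begin{example}
\label{ex:sharp}
Let $T=(\C/\Z[i])^3$, and $A=H^{1,0}(T)$. Choose nine line bundles on $T$
whose Chern classes form a basis of $H^{1,1}(T)$, and let $X\to T$ be the
associated principal $(\C^*)^9$-bundle. Then $X$ is smooth and
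quasi-projective, $H^1(X,\C)=A\oplus\oA$, and the kernel of the cup product is
$A\otimes\oA$. So (P3) fails.

Let $\delta$ be the volume form on $A$ with $\delta(dz_1,dz_2,dz_3)=1$,
extended by zero on $\oA$. The $3$-form $\mu=\delta+\overline{\delta}$ is
rational, and the product it defines also has kernel $A\otimes\oA$. By
Sullivan \cite{Su75}, $\mu$ is the rational triple cup product form of a
closed, oriented $3$-manifold $M$. Thus $K_M$ is identified with $K_X$.
But $b_1(M)=6$ and $\mu\neq0$, so $H^*(M,\Q)$ is not among the rings in
Theorem \ref{thm:cup}.
\end{example}

\begin{thebibliography}{00}

\bibitem{ABCKT} J.~Amor\'{o}s, M.~Burger, K.~Corlette, D.~Kotschick, D.~Toledo,
{\em Fundamental groups of compact K\"{a}hler manifolds},
Math. Surveys Monogr., vol.~44, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{Ar} D.~Arapura,
{\em Geometry of cohomology support loci for local systems {\rm I}},
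J. Alg. Geometry \textbf{6} (1997), 563--597.

\bibitem{Ba} I.~Bauer,
{\em Irrational pencils on non-compact algebraic manifolds},
Internat. J. Math. \textbf{8} (1997), 441--450.

\bibitem{BM} I.~Biswas, M.~Mj,
{\em Quasiprojective three-manifold groups and complexification of
three-manifolds}, Int. Math. Res. Notices (2015); \texttt{arXiv:1402.6418}.

\bibitem{Ca} F.~Catanese,
{\em Moduli and classification of irregular Kaehler manifolds (and algebraic
varieties) with Albanese general type fibrations},
Invent. Math. \textbf{104} (1991), 263--289.

\bibitem{De} P.~Deligne,
{\em Th\'{e}orie de Hodge {\rm II}},
Inst. Hautes \'{E}tudes Sci. Publ. Math. \textbf{40} (1971), 5--57.

\bibitem{Di} A.~Dimca,
{\em Characteristic varieties and logarithmic differential $1$-forms},
Compos. Math. \textbf{146} (2010), 129--144; \texttt{arXiv:0805.4377}.

\bibitem{DPS08} A.~Dimca, S.~Papadima, A.~Suciu,
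{\em Alexander polynomials: Essential variables and multiplicities},
Int. Math. Res. Notices \textbf{2008}, no.~3, Art. ID rnm119.

\bibitem{DPS09} A.~Dimca, S.~Papadima, A.~Suciu,
{\em Topology and geometry of cohomology jump loci},
Duke Math. J. \textbf{148} (2009), 405--457.

\bibitem{DPS11} A.~Dimca, S.~Papadima, A.~Suciu,
{\em Quasi-K\"{a}hler groups, $3$-manifold groups, and formality},
Math. Z. \textbf{268} (2011), 169--186; \texttt{arXiv:0810.2158}.

\bibitem{DS} A.~Dimca, A.~Suciu,
{\em Which $3$-manifold groups are K\"{a}hler groups?},
J. Eur. Math. Soc. \textbf{11} (2009), 521--528.

\bibitem{FS} S.~Friedl, A.~Suciu,
{\em K\"{a}hler groups, quasi-projective groups, and $3$-manifold groups},
J. London Math. Soc. \textbf{89} (2014), 151--168; \texttt{arXiv:1212.3022}.

\bibitem{Fu} A.~Fujiki,
{\em Duality of mixed Hodge structures of algebraic varieties},
Publ. Res. Inst. Math. Sci. \textbf{16} (1980), 635--667.

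\bibitem{Ko} D.~Kotschick,
{\em Three-manifolds and K\"{a}hler groups},
Ann. Inst. Fourier \textbf{62} (2012), 1081--1090; \texttt{arXiv:1011.4084}.

\bibitem{McM} C.~T.~McMullen,
{\em The Alexander polynomial of a $3$-manifold and the Thurston norm on
cohomology}, Ann. Sci. \'{E}cole Norm. Sup. \textbf{35} (2002), 153--171.

\bibitem{PS} C.~Peters, J.~Steenbrink,
{\em Mixed Hodge structures},
Ergeb. Math. Grenzgeb. (3), vol.~52, Springer, Berlin, 2008.

\bibitem{Su} A.~Suciu,
{\em Poincar\'{e} duality and resonance varieties},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 3001--3027;
\texttt{arXiv:1809.01801}.

\bibitem{Su75} D.~Sullivan,
{\em On the intersection ring of compact three manifolds},
Topology \textbf{14} (1975), 275--277.

\bibitem{Su77} D.~Sullivan,
{\em Infinitesimal computations in topology},
Inst. Hautes \'{E}tudes Sci. Publ. Math. \textbf{47} (1977), 269--331.

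\end{thebibliography}
\end{document}
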